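# Minimizing the Diameter by Edge Addition: Below Ratio Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider adding edges of total cost at most $B$ to a weighted graph so as to minimize its diameter. We give an FPT $(4-\Omega(1/B))$-approximation algorithm for all graphs, and an FPT $(2+\varepsilon)$-approximation algorithm for graphs that exclude a fixed minor. Under standard assumptions, no FPT algorithm achieves ratio $5/2-\varepsilon$ and no polynomial-time algorithm achieves ratio $B^{1-\varepsilon}$.

## 1 Introduction

This paper asks how well the diameter of a network can be minimized when new links must be bought from a budget that may not be exceeded.

Let $G=(V,E)$ be an undirected graph on $n$ vertices. A *non-edge* is a pair in $[V]^2\setminus E$. Distances are measured with respect to edge weights, and a disconnected graph has infinite diameter. The problem is the following.

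> **Problem:** Bounded Cost Minimum Diameter Edge Addition (BCMD)
>
> **Input:** A graph $G=(V,E)$, weights $w:[V]^2\to\mathbb N$, positive costs $c:[V]^2\to\mathbb N^*$, and an integer $B$.
>
> **Goal:** A set $F$ of non-edges of total cost at most $B$ that minimizes the diameter of $G+F$.

We call $G+F$ a *$B$-augmentation* and write $D^B_{opt}$ for the optimal diameter. We let $W\ge2$ be an upper bound on the weights. An $(\alpha,\beta)$-approximation algorithm spends at most $\alpha B$ and attains diameter at most $\beta D^B_{opt}$. Unless stated otherwise, FPT refers to the parameter $B$.

Our main result is an FPT $(1,4-\frac1{150B})$-approximation algorithm. We first review earlier work.

**Unit weights and unit costs.** This case is NP-hard [16] and W[2]-hard [9, 11]. Li et al. [14] gave a polynomial-time algorithm, which Bilò et al. [3] showed to be a $(1,2+2/D^B_{opt})$-approximation.

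**Unit costs and restricted weights.** When all non-edges have the same weight, constant ratios are achievable in polynomial time [3, 5], and ratios below $2$ are NP-hard [3]. For trees with metric weights, Bilò et al. [2] give a fast $4$-approximation.

**Arbitrary costs and weights.** For polynomially bounded weights, Dodis and Khanna [6] obtained an $(O(n\log D^B_{opt}),1)$-approximation. Frati, Gaspers, Gudmundsson and Mathieson [9] gave a $(1,4)$-approximation running in $O((3^BB^3+n+\log(Bn))Bn^2)$ time. To our knowledge, $4$ has remained the best FPT ratio. They also proved that ratio $3/2-\varepsilon$ is W[2]-hard, and gave a polynomial-time $(1,3B+2)$-approximation for unit costs.

**Our results.** We prove four statements about BCMD.

- There is a $(1,4-\frac1{150k})$-approximation running in $2^{O(k^2\log k)}n^3\log(nW)$ time, for any given bound $k$ on the *number* of edges in an optimal solution (Theorem 2). One can always take $k=B$, but the costs may be much larger than $k$.
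- If $G$ excludes a fixed minor, there is an FPT $(1,2+\varepsilon)$-approximation (Theorem 3). The non-edges are unrestricted.
- There is no FPT $(1,5/2-\varepsilon)$-approximation unless FPT = W[1] (Theorem 4).
- There is no polynomial-time $(1,B^{1-\varepsilon})$-approximation unless P = NP, even for unit costs (Theorem 5). So the ratio $3B+2$ of [9] is essentially optimal.

These results fall short of determining the best constant FPT ratio for general graphs, which they place between $5/2$ and $4$. Our gain over $4$ vanishes as $k$ grows, and for $k=B$ our algorithm is slower than that of [9]. Whether some constant below $4$ is achievable remains open.

## 2 Rooted Forests that Keep Short Edges Short

The algorithm of [9] imitates a shortest path tree of the optimal solution. Such a tree can separate two vertices that were very close, and we need a structure that does not. In this section we prove the following.

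**Theorem 1.** *Let $S$ be a connected multigraph with non-negative edge lengths and a root $r$, and put $\rho(v)=\operatorname{dist}_S(r,v)$. Let $L$ be a forest in $S-r$ of total length $\Lambda$. Then $S$ has a spanning subgraph $T$ such that $T-r$ is a forest and:*

*(a) $\operatorname{dist}_T(r,v)\le\frac54\rho(v)$ for every vertex $v$;*

*(b) any two vertices in the same component of $L$ are joined in $T-r$ by a path of length at most $34\Lambda$.*

As in the light approximate shortest path trees of Khuller, Raghavachari and Young [13], we repair a tree with shortest paths and charge them to $\Lambda$. The additional requirement here is that the paths in (b) avoid the root.

Add isolated vertices to $L$ so that it contains every vertex except $r$, and call its components *blocks*. Fix a shortest path tree $\Sigma$ of $S$ rooted at $r$. Order the vertices by non-decreasing $\rho$, with each vertex after its parent in $\Sigma$.

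The *leader* of a block is its first vertex. The *entry edge* of the block joins the leader to its parent in $\Sigma$. That parent is $r$ or lies in a block with an earlier leader. Hence $L$ and the entry edges form a spanning tree $T_0$, which we root at $r$. Ancestors refer to $T_0$, and each vertex is its own ancestor.

For an ancestor $u$ of $v$, let $\lambda(u,v)$ be the total length of the edges of $L$ on the $u$–$v$ path of $T_0$.

**Observation 1.** *If $u$ is an ancestor of $v$, then*
$$\rho(u)+\operatorname{dist}_{T_0}(u,v)\le\rho(v)+2\lambda(u,v)\quad\text{and}\quad\rho(u)\le\rho(v)+\lambda(u,v).\tag{1}$$
*If moreover $u$ is a leader, then $\rho(u)\le\rho(v)$.*

**Proof.** Going down an entry edge increases $\rho$ by exactly its length. Going down an edge of $L$ decreases $\rho$ by at most its length. This gives (1). The leaders on the path from $r$ to $v$ appear in increasing order, and none of them comes after $v$. □

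A block is *heavy* if its total length is at least $\rho(u)/16$, where $u$ is its leader.

**Lemma 1.** *There is a vertex set $R\ni r$ with $\sum_{u\in R}\rho(u)\le33\Lambda$ such that $R$ contains the leader of every heavy block, and every vertex $v$ has an ancestor $u\in R$ with $\lambda(u,v)\le\rho(v)/16$.*

**Proof.** The ancestors $u$ of $v$ with $\lambda(u,v)\le\rho(v)/16$ form a path $I(v)$. Start with $R=\{r\}$. While some $I(v)$ misses $R$, select such a path whose top vertex $u$ is deepest in $T_0$, counting edges, and add $u$ to $R$.

The selected paths are vertex-disjoint. Indeed, a path selected after $I(v)$ has its top no deeper than $u$, so if it met $I(v)$ it would contain $u$.

For a selected path $I(v)$ we have $u\ne r$. By maximality of $I(v)$, the parent edges of its vertices include edges of $L$ of total length more than $\rho(v)/16$. These edge sets are disjoint, so the values $\rho(v)$ of the selected paths sum to at most $16\Lambda$. By (1), $\rho(u)\le\frac{17}{16}\rho(v)$, so the vertices added so far contribute at most $17\Lambda$.

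Finally, add the leaders of the heavy blocks. They contribute at most $16\Lambda$. □

Let $A$ be the union of the paths of $\Sigma$ from $r$ to the vertices of $R$. A block is *touched* if it meets $A$. Let $U_0$ be the union of $A$ and the touched blocks. It is connected and has total length at most $34\Lambda$.

Let $U$ arise from $U_0$ by adding the untouched blocks and their entry edges. Taken in the order of their leaders, these blocks are attached one at a time as pendant trees.

**Lemma 2.** *$\operatorname{dist}_U(r,v)\le\frac54\rho(v)$ for every vertex $v$.*

**Proof.** Let $y$ be the nearest ancestor of $v$ in $U_0$, and let $u$ be its nearest ancestor in $R$. The $y$–$v$ path of $T_0$ lies in $U$. Since $R\subseteq V(U_0)$, Lemma 1 gives $\lambda(y,v)\le\lambda(u,v)\le\rho(v)/16$.

Suppose that $y=r$ or that $y$ lies in a heavy block. Then $u=r$, or $u$ lies in the block of $y$. In both cases the $u$–$v$ path of $T_0$ lies in $U$. As $\operatorname{dist}_U(r,u)=\rho(u)$, inequality (1) gives the bound $\frac98\rho(v)$.

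Otherwise $y$ lies in a touched block $Q$ that is not heavy. By Observation 1, $Q$ has total length $\ell\le\rho(v)/16$. For a vertex $a$ in both $Q$ and $A$,
$$\operatorname{dist}_U(r,y)\le\rho(a)+\ell\le\rho(y)+2\ell .$$
Applying (1) to $y$ and $v$ gives $\operatorname{dist}_U(r,v)\le\rho(v)+2\ell+2\lambda(y,v)\le\frac54\rho(v)$. □

We can now prove Theorem 1. Take a shortest path tree of $U_0$ rooted at $r$. Extend its edges outside $r$ to a maximal forest of $U_0-r$. Then add the untouched blocks and their entry edges, and call the result $T$.

The graph $T-r$ is a forest. Distances from $r$ are the same in $T$ as in $U$, so (a) follows from Lemma 2. An untouched block is contained in $T-r$. The vertices of a touched block are connected in $U_0-r$, and hence in the maximal forest, whose total length is at most $34\Lambda$. This gives (b) and completes the proof of Theorem 1.

## 3 Arbitrary Costs and Weights

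As in [9], we connect a few cluster centers to a root. We distinguish centers by their distance from the edges of an optimal solution. A center close to these edges can be given a smaller cluster. Two centers far from them are joined, in the optimum, by a path with a very short middle part, which Theorem 1 keeps short.

It is enough to work with a given target diameter.

**Observation 2.** *Let $D^*$ be the least diameter in some family of $B$-augmentations, and let $\beta\le4$. Suppose that a procedure, given a rational $D>0$, either fails or returns a $B$-augmentation of diameter at most $\beta D$, and that it never fails if $D\ge D^*$. Then $O(\log(nW))$ calls yield diameter at most $\beta D^*$.*

**Proof.** Success for $D=1/5$ gives diameter $0$, by integrality. Failure for $D=nW$ means that $D^*=\infty$. Otherwise, binary search finds a successful integer $D$ such that $D=1$ or $D-1$ fails. Then $D\le D^*$. □

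Fix an integer $k\ge1$ and a target $D>0$, and set
$$\tau=\frac D{70k},\qquad\eta=\frac D{20000k^2}.$$
We write $d$ for distance in $G$, and $\lceil a\rceil_\eta$ for the least multiple of $\eta$ that is at least $a$.

For the analysis, let $F^*$ be a set of at most $k$ non-edges, of total cost at most $B$, such that $G^*=G+F^*$ has diameter at most $D$. We may assume that its edges have weight at most $D$. We may also assume $F^*\neq\emptyset$, because the algorithm will try $G$ itself.

### 3.1 Clustering

Let $P$ be the set of endpoints of $F^*$, so $|P|\le2k$. The *depth* of a vertex $v$ is $h(v)=d(v,P)$. Let $z$ be a vertex of maximum depth. A vertex $v$ is *far* if $d(z,v)>D$.

If $v$ is far, a shortest $z$–$v$ path in $G^*$ uses an edge of $F^*$. Hence $2h(v)\le h(z)+h(v)\le D$, and the *slack*
$$\sigma(v)=D/2-h(v)$$
is non-negative.

The algorithm tries every vertex as $z$ and then chooses centers one by one. While there is a far vertex $v$ with $d(v,x)>D/2+b(x)$ for all current centers $x$, it makes the first such $v$ a center and branches over $b(v)\in\{0,\eta,\dots,D/2\}$. A branch that needs more than $2k$ centers is abandoned. There are $2^{O(k\log k)}n$ branches.

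**Lemma 3.** *Some branch has the correct $z$ and ends with a set $C$ of at most $2k$ far vertices, such that every far vertex $v$ has a center $x\in C$ with*
$$d(v,x)\le\min\{D,\;D-\sigma(x)+\eta\}.$$

**Proof.** Follow the branch with $b(x)=\lceil h(x)\rceil_\eta$ for every center $x$. If a far vertex $v$ and a center $x$ have a common nearest vertex in $P$, then $d(v,x)\le h(v)+h(x)\le D/2+b(x)$. So $v$ cannot become a later center, and there are at most $|P|$ centers. The bound follows from $b(x)\le\min\{D/2,\,h(x)+\eta\}$. □

### 3.2 A forest on the endpoints

Define a multigraph $S$ on $P\cup\{r\}$, where $r$ is a new vertex, with the following edges:

- every edge of $F^*$, with its weight as length;
- an edge $pq$ of length $d(p,q)$ for distinct $p,q\in P$ with $d(p,q)\le D$;
- an edge $rp$ of length $d(z,p)-h(z)\geq 0$ for each $p\in P$ with $d(z,p)\le D$.

Cutting a shortest path of $G^*$ at its vertices in $P$ shows that, for $p,q\in P$,
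$$\operatorname{dist}_{S-r}(p,q)\le\operatorname{dist}_{G^*}(p,q)\quad\text{and}\quad h(z)+\rho(p)\le\operatorname{dist}_{G^*}(z,p).\tag{2}$$
In particular, $S$ is connected.

Let $L$ be a maximal forest among the edges of $S-r$ of length at most $\tau$. Its total length is at most $2k\tau$. Apply Theorem 1, and let $T'=T-r$.

A *route* between $x,y\in V$ is a pair $p,q$ in the same tree of $T'$ with $d(x,p)\le D$ and $d(q,y)\le D$. Its length is $d(x,p)+\operatorname{dist}_{T'}(p,q)+d(q,y)$.

**Lemma 4.** *Let $x$ and $y$ be far vertices.*

*(i) There is a route between $z$ and $x$ of length at most $D+\sigma(x)/2$.*

*(ii) If $d(x,y)>D$ and $\sigma(x)+\sigma(y)<\tau$, there is a route between $x$ and $y$ of length at most $D+68k\tau$.*

**Proof.** (i) Let $q$ be the last vertex of $P$ on a shortest $z$–$x$ path of $G^*$. By (2),
$$h(z)+\rho(q)+d(q,x)\le D.$$
Since $h(z)\ge h(x)$ and $d(q,x)\ge h(x)$, we get $\rho(q)\le2\sigma(x)$.

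A shortest $r$–$q$ path in $T$ consists of an edge $rp$ and a path in $T'$. By Theorem 1(a), the route $p,q$ has length at most
$$h(z)+\tfrac54\rho(q)+d(q,x)\le D+\rho(q)/4\le D+\sigma(x)/2 .$$

(ii) A shortest $x$–$y$ path of $G^*$ uses an edge of $F^*$. Let $p$ and $q$ be its first and last vertices in $P$. Then $d(x,p)+d(q,y)\le D$, and
$$\operatorname{dist}_{G^*}(p,q)\le D-h(x)-h(y)=\sigma(x)+\sigma(y)<\tau .$$
By (2), $p$ and $q$ lie in the same component of $L$. Theorem 1(b) gives $\operatorname{dist}_{T'}(p,q)\le68k\tau$. □

### 3.3 Constructing the augmentation

The algorithm does not know $P$. It guesses the shape of $T'$ and then looks for a copy of that shape in the input.

Let $X=C\cup\{z\}$. A *template* consists of:

- a forest on at most $2k$ nodes, with edge lengths in $\{0,\eta,\dots,D\}$;
- a bound $a(x,p)\in\{0,\eta,\dots,D,\infty\}$ for each $x\in X$ and each node $p$.

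There are $2^{O(k^2\log k)}$ templates.

A *realization* is a map $\varphi$ from the nodes to $V$, not necessarily injective, with $d(x,\varphi(p))\le a(x,p)$ for all $x$ and $p$. A forest edge $pq$ of length $\ell$ has price $0$ if $d(\varphi(p),\varphi(q))\le\ell$. Otherwise, if $\varphi(p)\varphi(q)$ is a non-edge of weight at most $\ell$, we *buy* it and the price is its cost. In all other cases the price is infinite. The price of $\varphi$ is the sum of the prices of the edges.

**Lemma 5.** *Given all distances in $G$, a cheapest realization of a template can be found in $O(k^2n^2)$ time.*

**Proof.** Root each tree of the forest. Let $\gamma(p,v)$ be the least price of the subtree of $p$ subject to $\varphi(p)=v$. It is infinite if $v$ violates some bound $a(x,p)$. Otherwise,
$$\gamma(p,v)=\sum_{q\text{ child of }p}\ \min_{v'\in V}\big(\operatorname{price}_{pq}(v,v')+\gamma(q,v')\big).$$
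Different trees are optimized independently. □

**Theorem 2.** *Given an instance of BCMD and an integer $k\ge1$, one can compute in $2^{O(k^2\log k)}n^3\log(nW)$ time a $B$-augmentation of diameter at most $(4-\frac1{150k})D^*$, where $D^*$ is the least diameter of a $B$-augmentation with at most $k$ new edges. In particular, BCMD has an FPT $(1,4-\frac1{150B})$-approximation algorithm.*

**Proof.** We give the procedure required by Observation 2. For every branch of the clustering and every template, compute a cheapest realization. If its price is at most $B$, adding the bought non-edges gives a candidate. The graph $G$ is also a candidate. Return a candidate of diameter at most $(4-\frac1{150k})D$ if there is one, and fail otherwise.

Distances can be updated in $O(n^2)$ time per bought edge. So one call takes $2^{O(k^2\log k)}n^3$ time.

Suppose that $D\ge D^*$, and consider the branch of Lemma 3. Take the template formed by $T'$ with its lengths rounded up to multiples of $\eta$. Its bounds are $a(x,p)=\lceil d(x,p)\rceil_\eta$ if $d(x,p)\le D$, and $\infty$ otherwise. The identity map realizes it at a price no larger than the cost of $F^*$. Hence this template yields a candidate. Let $d'$ denote distance in that candidate.

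A route has at most $2k+1$ pieces, and each is rounded up by at most $\eta$. So a route of length $\ell$ between $x,y\in X$ implies
$$d'(x,y)\le\ell+(2k+1)\eta .$$
For a far vertex $v$ with center $x$, Lemmas 3 and 4(i) therefore give
$$d'(v,z)\le2D-\sigma(x)/2+4k\eta .\tag{3}$$

Let $u,v\in V$. If one of them is not far, then going through $z$ gives $d'(u,v)\le3D+4k\eta$. Otherwise, let $x$ and $y$ be their centers.

*Case 1: $\sigma(x)+\sigma(y)\ge\tau$.* By (3),
$$d'(u,v)\le4D-\frac\tau2+8k\eta=4D-\frac D{140k}+\frac D{2500k}.$$

*Case 2: $\sigma(x)+\sigma(y)<\tau$.* Either $d(x,y)\le D$ or Lemma 4(ii) applies. Both ways $d'(x,y)\le D+68k\tau+3k\eta$. By Lemma 3,
$$d'(u,v)\le2D+d'(x,y)\le4D-\frac D{35}+3k\eta .$$

Each of the three bounds is at most $(4-\frac1{150k})D$, so the procedure does not fail. Since costs are positive integers, $k=B$ gives $D^*=D^B_{opt}$. □

## 4 Graphs Excluding a Minor

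When $G$ excludes a minor, the centers can be chosen adaptively, and the ratio nearly halves. We follow the iterative method of Fabiański et al. [7] and Abbasi et al. [1], and use two known results.

First, for a vertex $z$ and a set $X\subseteq V$, a $B$-augmentation minimizing the largest distance from $z$ to $X$ can be computed in $3^{|X|}(nB)^{O(1)}$ time. This is the dynamic program of [9, Section 3.3], whose recurrence applies to any terminal set.

Second, a *$\delta$-scattering* is a sequence of vertex pairs $(p_1,v_1),\dots,(p_s,v_s)$ such that, for some $R>0$,
$$d(p_i,v_j)\le R\ \text{ for all }j<i,\qquad d(p_i,v_i)>(1+\delta)R\ \text{ for all }i .$$
Bourneuf and Pilipczuk [4] proved that in edge-weighted $K_t$-minor-free graphs the length of a $\delta$-scattering is bounded by a computable function of $t$ and $\delta$. This also covers zero weights and disconnected graphs: contract the edges of weight $0$ and join the components by very heavy bridges.

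**Theorem 3.** *If $G$ is $K_t$-minor-free, a $(1,2+\varepsilon)$-approximation can be computed in $f(B,t,\varepsilon)\,n^{O(1)}\log W$ time, for a computable function $f$.*

**Proof.** We may assume $\varepsilon\le2$. Put $\delta=\varepsilon/2$. We again use Observation 2. Fix any vertex $z$ and start with $X=\emptyset$.

In round $i$, compute a $B$-augmentation $G_i$ minimizing the largest distance from $z$ to $X$. If this distance exceeds $D$, fail; this cannot happen when $D\ge D^B_{opt}$. If every vertex is within $(1+\delta)D$ of $z$ in $G_i$, return $G_i$, whose diameter is at most $(2+\varepsilon)D$. Otherwise, add to $X$ a vertex $v_i$ at distance more than $(1+\delta)D$ from $z$ in $G_i$.

It remains to bound the number of rounds that add a vertex. For each such round $i$, list $z$ and the endpoints of the new edges of $G_i$. The list has at most $2B+1$ entries.

For $j<i$, let $p$ be the last listed vertex on a shortest $z$–$v_j$ path in $G_i$, and put $R_0=D-\operatorname{dist}_{G_i}(z,p)$. Then $d(p,v_j)\le R_0$ and $d(p,v_i)>R_0+\delta D$.

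Choose a positive multiple $R$ of $\delta D/2$ with $R_0\le R\le R_0+\delta D/2$. Since $R\le3D/2$,
$$d(p,v_j)\le R\quad\text{and}\quad d(p,v_i)>R+\delta D/2\ge(1+\delta/3)R .$$

Color the pair $\{j,i\}$ by $R$ and by the position of $p$ in the list of round $i$. This uses $O(B/\delta)$ colors. A monochromatic set of $s$ rounds yields, after its first round is dropped, a $(\delta/3)$-scattering of length $s-1$. By [4] and Ramsey's theorem, the number of rounds, and hence $|X|$, is bounded in terms of $B$, $t$ and $\varepsilon$. □

## 5 Hardness Results

We first show that Theorem 3 does not extend to all graphs. We reduce from MULTICOLORED CLIQUE, which is W[1]-hard with parameter $\kappa$ [8]. Its input is a graph $H$ with independent classes $V_1,\dots,V_\kappa$, and it asks for a clique meeting every class. We assume that $\kappa\ge3$ and that every two classes are joined by an edge. Put $m=\binom\kappa2$.

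The next lemma is a form of Lin's gap reduction for SET COVER [15]. We include a proof because we need both gaps in our construction to come from the same graph $H$.

**Lemma 6.** *Given $H$ and an integer $b$, one can compute in $f(\kappa,b)|H|^{O(1)}$ time a set system $(U,\mathcal S)$ with the following property. If $H$ has a multicolored clique, then $m$ sets cover $U$. Otherwise, no $b$ sets cover $U$.*

**Proof.** Name the vertices and edges of $H$ by distinct strings of $t=O(\log|H|)$ bits. The edges fall into $m$ groups, one for each pair of classes. Let $U_0$ consist of the tuples $(i,j,j',s)$, where $i,j,j'$ are distinct classes and $s\le t$.

Consider an edge with ends $v\in V_i$ and $v'\in V_j$. For every $j'\neq i,j$, it *owns* $(i,j,j',s)$ if bit $s$ of $v$ is $1$, and $(i,j',j,s)$ if that bit is $0$. The same rule applies to its other end. A choice of one edge from each group owns all of $U_0$ exactly when the chosen ends agree within each class, that is, when the edges form a clique.

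Let $U$ consist of the pairs $(Z,g)$, where $Z$ is a set of at most $b$ bit positions and $g:(\{0,1\}^Z)^m\to U_0$. An edge $e$ of group $l$ *matches* a tuple $a\in(\{0,1\}^Z)^m$ if its name restricted to $Z$ is $a_l$. The set associated with $e$ contains $(Z,g)$ if $e$ owns $g(a)$ for some $a$ that it matches. We have $|U|\le(t+1)^b(\kappa^3t)^{2^{bm}}\le f(\kappa,b)|H|$.

For each $Z$, the $m$ edges of a clique match a common tuple $a$, and one of them owns $g(a)$. So their sets cover $U$.

Suppose there is no clique, and take at most $b$ edges. Some set $Z$ of at most $b$ positions distinguishes their names. Each tuple $a$ is then matched by at most one of these edges per group. So we can choose $g(a)$ to be an element that none of the matching edges owns. The pair $(Z,g)$ is uncovered. □

**Theorem 4.** *For every $\varepsilon>0$, BCMD has no FPT $(1,5/2-\varepsilon)$-approximation algorithm unless FPT = W[1].*

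**Proof.** Fix an integer $\ell\ge\max\{2,2/\varepsilon\}$. Obtain $\Gamma$ from $K_\kappa$, and $\hat H$ from $H$, by replacing every edge with a path of $2\ell$ edges. Let $\pi:\hat H\to\Gamma$ be the natural projection.

An *arc* is an ordered pair of adjacent vertices of $\Gamma$. The arcs $(u,v)$ and $(v,u)$ are *opposite*. Let $\Gamma$ have $\nu$ vertices and $\mu$ arcs, and set
$$M=m\nu\mu+1,\qquad B=M\nu+M-1 .$$
Apply Lemma 6 with $b=B$. The graph $G$ has the following vertices:

- the vertices of $\hat H$, called *labels*;
- a *hub* $t_u$ and a *socket* $s_u$ for each $u\in V(\Gamma)$;
- a hub $t_{xy}$ for each unordered pair of distinct, non-opposite arcs $x,y$;
- for each arc $x$, a copy $U_x$ of $U$, called the *elements* of $x$;
- for each arc $x$ and each $u\in V(\Gamma)$, a copy $\mathcal S_{x,u}$ of $\mathcal S$, whose members are *sets* of $x$.

The *hubs of* $x=(u,v)$ are $t_u$ and all the hubs $t_{xy}$. The edges of $G$ are:

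- the edges of $\hat H$, of weight $1$;
- the edges $t_us_u$, of weight $0$;
- edges of weight $\ell$ from each hub to all other hubs and to all labels;
- edges of weight $\ell$ from each set of $x$ to all hubs of $x$ and to the elements of $x$ that it contains.

All non-edges have weight $0$. A non-edge from $s_u$ to a label in $\pi^{-1}(u)$ costs $M$. A non-edge from $s_u$ to a member of some $\mathcal S_{x,u}$ costs $1$. Every other non-edge costs $B+1$.

**Claim 1.** *If $H$ has a multicolored clique, then $D^B_{opt}\le2\ell+1$.*

*Proof.* Join each $s_u$ to the label above $u$ on the subdivided clique, and to the $m$ sets of a cover in each $\mathcal S_{x,u}$. The total cost is at most $B$.

Every element is now within $\ell$ of every $t_u$, and every vertex is within $\ell$ of some $t_u$. Labels, hubs and sockets are within $\ell$ of every hub. So only two sets can be more than $2\ell$ apart.

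Sets of equal or non-opposite arcs have a common neighboring hub. Sets of $(u,v)$ and $(v,u)$ are within $2\ell+1$, because $t_u$ and $t_v$ are within $1$ of each other. □

**Claim 2.** *If $H$ has no multicolored clique, then $D^B_{opt}\ge5\ell$.*

*Proof.* Suppose that some $B$-augmentation has diameter less than $5\ell$. At most $B$ sets are incident to new edges. By Lemma 6, each arc $x$ has an element $e_x$ adjacent to none of these sets.

Let $x=(u,v)$ and $y=(v,u)$, and consider a shortest path from $e_x$ to $e_y$. Its first two edges have weight $\ell$ and lead, through a set of $x$, to an element or a hub of $x$. The same holds for its last two edges and $y$. The arcs $x$ and $y$ share no element, set or hub. So these four edges are distinct, and the rest of the path is non-empty and has weight less than $\ell$.

Elements and the hubs indexed by pairs of arcs are incident only to edges of weight $\ell$. Hence the rest of the path runs from $t_u$ to $t_v$. It cannot visit a set, since a set is incident to at most one edge of weight less than $\ell$. It therefore leaves $s_u$ by a new edge to a label.

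Thus every socket is joined to a label. The budget pays for at most $\nu$ such edges, so each $s_u$ is joined to exactly one label $\psi(u)$. The paths above then cannot pass through any other socket, and
$$\operatorname{dist}_{\hat H}(\psi(u),\psi(v))<\ell\quad\text{for every edge }uv\text{ of }\Gamma.\tag{4}$$

Fix a vertex $i$ of $K_\kappa$. The labels that project to distance less than $2\ell$ from $i$ induce disjoint subdivided stars, one centered at each vertex of $V_i$. If $u$ and $v$ are adjacent and within distance $\ell$ of $i$, the path given by (4) stays inside one star. So $\psi(u)$ lies in the star of $\psi(i)$ for every $u$ within distance $\ell$ of $i$.

If $u$ is the midpoint of the subdivided edge $ij$, then $\psi(u)$ lies in the stars of both $\psi(i)$ and $\psi(j)$. Hence $\psi(i)\psi(j)$ is an edge of $H$. This holds for all $i\ne j$ and gives a multicolored clique, a contradiction. □

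The budget $B$ depends only on $\kappa$ and $\varepsilon$, and the construction takes FPT time. Since $(5/2-\varepsilon)(2\ell+1)<5\ell$, the theorem follows from the two claims. □

Our last result shows that an exponential dependence on the budget is needed for any constant ratio. The gadget adapts the reduction for paths avoiding forbidden pairs of Gabow, Maheshwari and Osterweil [10].

**Theorem 5.** *The following hold even if all costs are $1$ and $G$ has maximum degree $1$.*

*(a) For every $\varepsilon\in(0,1)$, there is no polynomial-time $(1,B^{1-\varepsilon})$-approximation algorithm unless P = NP.*

*(b) Under the Exponential Time Hypothesis there is a constant $c_0>0$ such that, for every constant $\beta\ge1$, no $(1,\beta)$-approximation algorithm runs in $2^{c_0B/\beta}n^{O(1)}$ time.*

**Proof.** Take a 3-CNF formula with $m$ clauses and $N\le3m$ variables, in which each variable occurs with both signs.

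The gadget has isolated *junctions* $j_0,\dots,j_{N+m}$. For each occurrence $o$ of a literal, it has an edge $a_ob_o$ of weight $1$. The following non-edges have weight $0$:

- for each of the two literals of variable $i$, the pairs forming a path from $j_{i-1}$ to $j_i$ through the vertices $a_o$ of all occurrences of that literal;
- for each occurrence $o$ in clause $l$, the pairs $j_{N+l-1}b_o$ and $b_oj_{N+l}$.

Chain $q$ copies of the gadget, identifying the last junction of each copy with the first junction of the next. All remaining non-edges have weight $q$. Let $B$ be the number of components of $G$ minus one, so $B\le7qm$. In a connected $B$-augmentation, the new edges form a spanning tree on the components of $G$.

Suppose the formula is satisfiable. In each copy, buy the path of the false literal of each variable. For each clause, also buy the two edges at $b_o$ for one true occurrence $o$. This gives a path of weight $0$ through all junctions that meets each component at most once. Attach every remaining component by an edge of weight $0$ from $b_o$ to a junction. We have bought $B$ edges, and the diameter is at most $2$.

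Conversely, suppose that a $B$-augmentation has diameter less than $q$. A shortest path from the first junction to the last uses no edge of weight $q$. So it crosses all $q$ copies, and it crosses one of them with weight $0$.

In that copy it follows one literal path for each variable and visits one vertex $b_o$ for each clause. It never visits both $a_o$ and $b_o$, since the new edges between them would form a cycle on the components. Setting the literals of the followed paths to false therefore satisfies every clause.

It is thus as hard as 3-SAT to distinguish $D^B_{opt}\le2$ from $D^B_{opt}\ge q$.

For (a), take $q=\lceil(14m)^{1/\varepsilon}\rceil+1$, so that $2B^{1-\varepsilon}<q$.

For (b), take $q=\lfloor2\beta\rfloor+1$, so that $B\le21\beta m$. The algorithm would decide 3-SAT in $2^{21c_0m}m^{O(1)}$ time. For sufficiently small $c_0$ this contradicts the Exponential Time Hypothesis, by the sparsification lemma [12]. □
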